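\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,url}
\newcommand{\UU}{\mathcal U}
\newcommand{\U}{\mathsf U}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\J}{\mathsf J}
\newcommand{\W}{\mathsf W}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\Alg}{\mathsf{alg}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\FHom}{\mathsf{fib\mbox{-}hom}}
\newcommand{\Cone}{\mathsf{cone}}
\newcommand{\Lift}{\mathsf{lift}}
\newcommand{\Rec}{\mathsf{has\mbox{-}rec}}
\newcommand{\Ind}{\mathsf{has\mbox{-}ind}}
\newcommand{\Uniq}{\mathsf{has\mbox{-}uniq}}
\newcommand{\Rigid}{\mathsf{is\mbox{-}rigid}}
\newcommand{\Init}{\mathsf{is\mbox{-}hinit}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
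\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\title{Higher Inductive-Inductive Types as Homotopy-Initial Algebras:\\ Characterization and Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sojakova proved that an algebra for a $\W$-suspension satisfies the induction principle exactly when it is homotopy-initial. We prove this for every higher inductive-inductive signature of Kaposi and Kov\'acs, and we add two existence theorems. First, every algebra that satisfies the recursion principle has a homotopy-initial retract. Second, if the signature is finitary, or more generally has compact arities, then its homotopy-initial algebra can be constructed from pushouts and the natural numbers. Thus homotopy type theory with pushouts already has all finitary higher inductive-inductive types, with propositional computation rules. Constructors may be recursive and of any dimension, and no truncation hypothesis is made.
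\end{abstract}

\section{Introduction}

Homotopy type theory reads types as spaces and proofs of equality as paths \cite{hott}. A higher inductive type presents a space by generators of several dimensions. Such a presentation can be given a meaning by an induction principle, or by the universal property of \emph{homotopy-initiality}: the type of homomorphisms into any algebra is contractible. Extending a result on $\W$-types \cite{AGS}, Sojakova \cite{Soj} showed that the two meanings agree for $\W$-suspensions, and that both amount to recursion together with a uniqueness condition.

A $\W$-suspension has one sort, its constructors are not recursive, and they have dimension at most one. Presentations in actual use exceed all three limits. For example, the syntax of a dependent type theory begins with
\[
\mathit{Con}:\U,\qquad \mathit{Ty}:\mathit{Con}\to\U,\qquad
\mathit{ext}:(\gamma:\mathit{Con})\to\mathit{Ty}\,\gamma\to\mathit{Con},
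\]
and continues with recursive path constructors whose endpoints involve transports along earlier paths. Kaposi and Kov\'acs \cite{KK} gave a general definition of such \emph{higher inductive-inductive} signatures. They left open both the categorical semantics and the construction of initial algebras.

Our main theorem, Theorem~\ref{main}, treats all their signatures and has three parts. Part (a) extends Sojakova's equivalences, and shows that uniqueness need only be checked for endomorphisms. Part (b) shows that uniqueness can always be achieved: an algebra with a recursion principle has a retract with the induction principle. Part (c) constructs the initial algebra from pushouts whenever the arities are compact. Pushouts are built from $\W$-suspensions and sums, so the types studied in \cite{Soj} generate all finitary higher inductive-inductive types. The initial algebra lies in the same universe as its parameters and eliminates into all larger ones.

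The closest work on (a) is by Capriotti and Sattler \cite{CS}. They announced higher categories of algebras for these signatures, and with them the equivalence of induction and initiality; see also the notes \cite{Sat}. We therefore do not claim that equivalence as new. We give a direct proof because (b) and (c) depend on it and on its tools. The use of Reedy diagrams to interpret signatures is theirs and rests on Shulman's inverse diagram models \cite{Sh15}. Our passage from simplices to composition and identities follows ideas of \cite{CK}. Under uniqueness of identity proofs, the equivalence for finitary signatures is in \cite{KKA}. The idea behind (b), to split an idempotent on a weakly initial object, is due to Shulman \cite{Sh16,Sh18}. He used it to improve the impredicative encodings of \cite{AFS}; see also \cite{Isaev,Volpe}. We carry it out for every signature, without impredicativity.

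To our knowledge (c) is new. Earlier reductions to pushouts cover propositional truncation \cite{vD,Kraus}, $n$-truncations \cite{Rijke}, and certain localizations and non-recursive higher constructors \cite{vDthesis}. Finitary $1$-truncated higher inductive types were reduced to groupoid quotients in \cite{VW}, and finitary inductive-inductive types to indexed $\W$-types, in extensional type theory, in \cite{KKL}. Uemura \cite{Uem} axiomatizes finitary higher inductive types in $(\infty,1)$-categories. Our construction uses van Doorn's method of weakly constant maps and the theorem of Sojakova, van Doorn and Rijke on sequential colimits \cite{SvDR}.

\section{Basic Homotopy Type Theory}

We work in intensional type theory with $\Pi$, $\Sigma$, identity types, finite types, $\N$, and cumulative univalent universes $\UU_0:\UU_1:\cdots$, as in \cite{hott}. We call this the \emph{host theory}. Following \cite{KK}, we assume definitional $\eta$ for both functions and pairs. Paths are concatenated in diagrammatic order, and ``unique'' means that the type of choices is contractible.

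\subsection{Univalence}

We use three standard consequences of univalence.

\begin{proposition}\label{ua}
Let $A:\UU_\ell$.
\begin{enumerate}
\item[(i)] Families $A\to\UU_\ell$ correspond to types in $\UU_\ell$ with a map to $A$, by taking total spaces and fibers.
\item[(ii)] Families $A\to\UU_\ell$ with contractible total space correspond to points of $A$, by taking the center.
\item[(iii)] The type of pairs of $B:\UU_\ell$ and a one-to-one correspondence $A\to B\to\UU_\ell$ is contractible.
\end{enumerate}
\end{proposition}

\subsection{Sequential colimits}

We assume higher inductive types only where we say that the host \emph{has pushouts}. This means that every universe is closed under the pushouts of \cite[\S6.8]{hott}. We then also have spheres and sequential colimits. For a sequence of types $C_n$ and $x:C_m$, write $x_n$ and $x_\infty$ for the images of $x$ in $C_n$ and in $\colim C_n$.

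\begin{proposition}[{\cite{SvDR} for (i) and (ii), \cite{vD,Kraus} for (iii)}]\label{seq}\leavevmode
\begin{enumerate}
\item[(i)] For a sequence of families $D_n$ over $C_n$, the fiber of $\colim\Sigma_{C_n}D_n\to\colim C_n$ over $x_\infty$ is canonically equivalent to $\colim_{n\ge m}D_n(x_n)$.
\item[(ii)] For $x,y:C_m$, the map $\colim_{n\ge m}(x_n=y_n)\to(x_\infty=y_\infty)$ is an equivalence.
\item[(iii)] If every transition map $f$ is weakly constant, that is $\Pi_{x,y}\,fx=fy$, then the colimit is a mere proposition.
\end{enumerate}
\end{proposition}

\begin{definition}
A type $K:\UU_j$ is \emph{compact} if $\colim_n\Pi_{\kappa:K}C_n(\kappa)\to\Pi_{\kappa:K}\colim_nC_n(\kappa)$ is an equivalence for every $K$-indexed family of sequences in $\UU_j$.
\end{definition}

Finite types and spheres are compact, since by (i) and (ii) sequential colimits commute with pullbacks.

\section{Higher Inductive-Inductive Types}

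\subsection{Signatures}

A \emph{signature} \cite[Figs.~1 and 2]{KK} is a context $\Gamma$ in an auxiliary type theory with the types
\[
\U,\qquad \El\,a,\qquad (x:a)\to A,\qquad(\kappa:K)\to A,\qquad a=_\U b.
\]
Here $a$ and $b$ are terms of $\U$, called \emph{small types}, and $K$ is a host type, called \emph{external}. Host expressions cannot mention the variables of the auxiliary theory. We usually omit $\El$.

The universe $\U$ is closed under identity types $t=_au$ and under products $(\kappa:K)\to b$. The domain $K$ of such a small product is called an \emph{arity}. The other terms are variables, applications and, for both kinds of identity type, $\refl$, the based eliminator $\J$ into small types, and a path $\J\beta$ witnessing its computation rule. There is no $\lambda$-abstraction and no conversion rule. A signature is \emph{finitary} if it has no small products.

A \emph{telescope} $\Xi$ is a list of small types, each depending on the previous ones. After moving external arguments to the front and collecting them, each entry of a signature has the form $(\kappa:K)\to(x:\Xi)\to C$. It is a \emph{sort} if $C$ is $\U$, a \emph{constructor} if $C$ is $\El\,b$, and a \emph{sort equation} if $C$ is $b=_\U b'$. For instance, a $\W$-suspension has the finitary signature
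\begin{equation}\label{wsusp}
X:\U,\qquad \mathsf{pt}:(c:C)\to X,\qquad
\mathsf{cl}:(b:B)\to(a:A(b))\to\mathsf{pt}(fb)=_X\mathsf{pt}(gb).
\end{equation}

\subsection{Diagrams}

Algebras, homomorphisms and their composites will all come from one interpretation of signatures.

\begin{definition}
A \emph{shape} is a finite poset, whose elements are called \emph{cells}. Write $\dn p=\{q\mid q\le p\}$ and $\partial p=\dn p\setminus\{p\}$. Each cell $p$ has a universe level $\ell(p)$ and a set of \emph{conditions}, which are downsets contained in $\partial p$. We require all arities to lie in $\UU_{\ell(p)}$. A \emph{vertex} is a minimal cell without conditions.
\end{definition}

To form products we also allow some cells to be \emph{repeated} over a host type $I$, provided that no unrepeated cell lies between two repeated ones. A repeated cell $p$ stands for copies $p(i)$, $i:I$. Below $p(i)$ lie the $i$-th copies of the repeated cells of $\partial p$, together with its unrepeated cells. An unrepeated cell above $p$ lies above all copies. A tuple has a function of $i$ at a repeated cell, and statements about $p$ are read as statements about $p(i)$ in the context $i:I$.

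For each variable $x$ and cell $p$ we introduce a host variable $x_p$. A type $A$ is interpreted by families $A_p$ over $A(\partial p)$. Here, for a downset $L$, the type $A(L)$ of \emph{tuples over $L$} is the iterated $\Sigma$-type of the $A_q$ with $q\in L$. A term $t$ is interpreted by elements $t_p:A_p(t_{\partial p})$. Tuples of a telescope or context are defined entry by entry, and an element of $\Gamma(P)$ is called a \emph{diagram on $P$}. We define the interpretation by induction on cells and, for each cell, on the syntax.

\paragraph{Universe.}
An element of $\U_p(a)$ is a family $a_p:a(\partial p)\to\UU_{\ell(p)}$, together with proofs that the restriction $a(\dn p)\to a(L)$ is an equivalence for each condition $L$ of $p$. We put $(\El\,a)_p=a_p$.

\paragraph{Products.}
Application is defined by $(f\,x)_q=f_q(x|_{\dn q})$ and $(f\,\kappa)_q=f_q(\kappa)$, and we put
\[
((x:a)\to A)_p(f)=\Pi_{x:a(\dn p)}A_p(f\,x),\qquad
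((\kappa:K)\to A)_p(f)=\Pi_{\kappa:K}A_p(f\,\kappa).
\]
Small products are interpreted in the same way. They satisfy the conditions because a product of equivalences is an equivalence.

\paragraph{Identity types.}
Let $A$ be $\El\,a$ or $\U$, and let $t,u$ be tuples of $A$. We maintain the invariant that $\Sigma_{u:A(L)}\Id(t,u)(L)$ is contractible for every downset $L$. Equivalently, the map
\[
\rho_L:(t=_{A(L)}u)\longrightarrow\Id(t,u)(L)
\]
that sends reflexivity to the tuple $\refl$ is an equivalence. For $e:\Id(t,u)(\partial p)$, put
\[
\Id(t,u)_p(e)=\bigl(\rho_{\partial p}^{-1}(e)_*(t_p)=u_p\bigr),
\]
and obtain $\refl_p$ from $\rho_{\partial p}^{-1}(\refl)=\refl$. For fixed $e$, the sum of this type over $u_p$ is contractible, and so is its sum over $t_p$. The first fact gives the invariant, by adding one cell at a time. The maps $\rho_L$ commute with restriction, by path induction. An equivalence induces equivalences on path types, so $t=_au$ inherits the conditions from $a$.

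For $\J$, let $C$ be the motive and $d$ the base case. We need a function $\J_p$ of $(u,e)$, with values in $C_p$ over the already defined $\J_{\partial p}$. We also need an element $\J\beta_p$ of $\Id_p$, over $\J\beta_{\partial p}$, between $\J_p(t,\refl)$ and $d_p$. The pair $(u,e)$ ranges over a contractible type, so $\J_p$ is determined by its value at $(t,\refl)$. Hence the pairs $(\J_p,\J\beta_p)$ form a contractible type, and we take its center. At a vertex we use the host's own identity type, $\refl$ and $\J$.

\medskip
Each clause is a fixed host expression applied to the interpretations of the premises, so the interpretation commutes with substitution. The data at $p$ depend only on $\dn p$, where we regard the order in which its cells are listed as part of the cell. Thus diagrams can be restricted to downsets, and glued when they agree on an intersection.

\subsection{Algebras and homomorphisms}

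\begin{definition}\label{algdef}
An \emph{algebra on $\UU_j$} is a diagram on one vertex $x$ of level $j$. Their type is $\Alg_j$. Fix $\X:\Alg_j$.
\begin{itemize}
\item Add a cell $d>x$ of level $k$ without conditions. An extension $\D$ of $\X$ to it is a \emph{fibered algebra on $\UU_k$} over $\X$.
\item Add a further cell $s>d$ of level $k$, with the condition $\{x\}$. The extensions to $s$ form the type $\FHom(\X,\D)$ of \emph{fibered homomorphisms}.
\item If $d$ is instead a second vertex, carrying $\Y:\Alg_k$, and $s$ lies above $x$ and $d$, then the extensions to $s$ form the type $\Hom(\X,\Y)$ of \emph{homomorphisms}. We call this shape an \emph{edge}.
\end{itemize}
\end{definition}

By Prop.~\ref{ua}(ii), the data for a sort at $s$ are the graph of a function. So these are the logical-relation definitions of \cite{KK}, with functions presented by their graphs. Only the graph form is used below.

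\section{Homotopy-Initial Algebras}

Homomorphisms compose and have identities, as we show in \ref{comp} and \ref{idsec}.

\begin{notation}
For $\X:\Alg_j$, with $\Y$ ranging over $\Alg_k$ and $\D$ over the fibered algebras on $\UU_k$ over $\X$, put
\begin{align*}
\Rec_k(\X)&=\Pi_\Y\,\Hom(\X,\Y), &
\Ind_k(\X)&=\Pi_\D\,\FHom(\X,\D),\\
\Uniq_k(\X)&=\Pi_\Y\,\mathsf{isprop}(\Hom(\X,\Y)), &
\Init_k(\X)&=\Pi_\Y\,\mathsf{iscontr}(\Hom(\X,\Y)),\\
\Rigid(\X)&=\Pi_{f:\Hom(\X,\X)}\,(f=\id).
\end{align*}
\end{notation}

\begin{proposition}
For the signature \eqref{wsusp}, the types $\Rec$, $\Ind$, $\Uniq$ and $\Init$ are equivalent to those of \cite{Soj}.
\end{proposition}
\begin{proof}
Algebras unfold to her triples $(X,p,s)$, and fibered algebras to her triples $(E,e,d)$. In a fibered homomorphism we may take the relation for the sort to be $h(x)=y$, for a unique $h:\Pi_xE(x)$. The entry $\mathsf{pt}$ then gives $\beta:\Pi_c\,h(pc)=e(c)$. The entry $\mathsf{cl}$ says that transport along $(s(b,a),d(b,a))$ takes $\beta(fb)$ to $\beta(gb)$. By path induction this is equivalent to
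\[
\mathsf{dap}_h(s(b,a))\cdot\beta(gb)=\ap_{s(b,a)_*}(\beta(fb))\cdot d(b,a),
\]
which is her coherence condition. Homomorphisms are treated in the same way. Her uniqueness condition asks for algebra 2-cells, which she proves equivalent to paths between homomorphisms.
\end{proof}

\subsection{Main theorem}

The theorem is a schema. For each signature and choice of levels, it provides terms of the host theory.

\begin{theorem}\label{main}
Let $\Gamma$ be a signature whose arities lie in $\UU_j$.
\begin{enumerate}
\item[(a)] For $\X:\Alg_j$ and $k\ge j$,
\begin{align*}
\Ind_k(\X)&\simeq\Rec_k(\X)\times\Uniq_k(\X)\\
&\simeq\Rec_k(\X)\times\Rigid(\X)\simeq\Init_k(\X),
\end{align*}
and all four types are mere propositions.
\end{enumerate}
Suppose further that all external types of $\Gamma$ lie in $\UU_j$.
\begin{enumerate}
\item[(b)] Every $\X:\Alg_j$ with $\Rec_j(\X)$ has a retract $\I:\Alg_j$ such that $\Rec_k(\X)$ implies $\Ind_k(\I)$ and $\Init_k(\I)$, for every $k\ge j$.
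\item[(c)] If the host has pushouts and all arities of $\Gamma$ are compact, then there is an algebra $\I:\Alg_j$ satisfying $\Ind_k(\I)$ and $\Init_k(\I)$ for every $k\ge j$. In particular this holds for every finitary signature.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof outline]
The appendix proves the following steps in full.
\begin{enumerate}
\item[1)] One induction on types reduces extension problems for diagrams of algebras to extension problems for diagrams of small types (\ref{prelim}).
\item[2)] It follows that algebras have a coherent composition, products and equalizers (\ref{comp}), and that fibered homomorphisms are sections of homomorphisms (\ref{idsec}).
\item[3)] These facts give (a), see \ref{pfa}.
\item[4)] An algebra with recursion has an idempotent that absorbs all endomorphisms. Splitting it gives a rigid retract, and hence (b), see \ref{pfb}.
\item[5)] By (b), for (c) we only need an algebra with recursion. We build it by induction on the signature (\ref{pfc}). Each constructor is replaced by its graph, which is a new sort, and a sequential colimit forces this graph to be functional.\qedhere
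\end{enumerate}
\end{proof}

\begin{corollary}
Suppose that $\UU_j$ is impredicative, that is, closed under products over arbitrary types. Then every signature with external types in $\UU_j$ has an algebra $\I:\Alg_j$ with $\Ind_j(\I)$, whatever its arities.
\end{corollary}
\begin{proof}
By Prop.~\ref{limits}, the product of all algebras on $\UU_j$ is an algebra on $\UU_j$. Its projections give $\Rec_j$, so (b) applies.
\end{proof}

\section{Conclusion}

For every higher inductive-inductive signature, induction is equivalent to homotopy-initiality, and the existence of the type follows from the existence of a recursor. For compact arities, pushouts provide that recursor. The computation rules obtained are propositional, as in \cite{Soj}.

Part (c) does not cover non-compact arities, such as those of the Cauchy reals in \cite{hott}. Some restriction is to be expected. In a type theory without universes, Lumsdaine and Shulman \cite[\S9]{LS} give an infinitary higher inductive type that cannot be constructed from pushouts and $\N$. We have not proved that every signature has an initial algebra in every Grothendieck $\infty$-topos. By (b), it would suffice to construct an algebra with recursion there.

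\appendix
\section{Proof of the Main Theorem}

\subsection{Preliminaries}\label{prelim}

A downset $L$ \emph{generates} a shape $P$ if $a(P)\to a(L)$ is an equivalence for every $a:\U(P)$. The same then holds for the tuples of any telescope.

\begin{proposition}\label{transfer}
Let $L\subseteq P$ be a downset such that $\U(P)\to\U(L)$ is an equivalence. Suppose that $L$ generates $P$, and that so does $\dn p$ for each $p\notin L$. Then $\Gamma(P)\to\Gamma(L)$ is an equivalence for every signature $\Gamma$.
\end{proposition}
\begin{proof}
We show by induction on a type $A$, for all diagrams of its context on $P$, that $A(P)\to A(L)$ is an equivalence. The claim for $\Gamma$ then follows entry by entry. The cases $\U$ and $\El\,a$ are hypotheses. For $(\kappa:K)\to A$, take a product of equivalences. For $a=_\U b$, use $\rho$ and the case $\U$.

For $(x:a)\to A$, an element of the fiber over $f$ consists of functions $f_p$ on $a(\dn p)$, for $p\notin L$. Since each $a(P)\to a(\dn p)$ is an equivalence, we may regard all of them as functions on $a(P)$. Moving this product outside the iterated sum, the fiber becomes the product, over $x:a(P)$, of the fibers of $A(P)\to A(L)$ over $f\,x$. These are contractible by induction.
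\end{proof}

\begin{proposition}\label{repr}
Let $Q_0\subseteq Q$ be a downset, and suppose that $a(Q),a(Q_0):\UU_\ell$ for all $a:\U(Q)$. Form $Q^+$ by adding two cells of level $\ell$: a cell $l$ with $\partial l=Q_0$, and a greatest cell $w$ with the conditions $Q$ and $\dn l$. The cell $l$ may carry any conditions that generate $Q$. Then every diagram on $Q$ extends uniquely to $Q^+$.
\end{proposition}
\begin{proof}
By the conditions of $w$, both $Q$ and $\dn l$ generate $Q^+$. These conditions also imply those of $l$. To extend $a:\U(Q)$ is to give, for each $y:a(Q_0)$, a type $a_l(y)$ and a one-to-one correspondence between it and the fiber of $a(Q)\to a(Q_0)$ over $y$. This choice is unique by Prop.~\ref{ua}(iii), so Prop.~\ref{transfer} applies.
\end{proof}

The \emph{cone} $zQ$ on a shape $Q$ has a new vertex $z$ and, for each $q\in Q$, a new cell $zq$. This cell has level $\ell(q)$ and the condition $\{z\}$, it is repeated if $q$ is, and
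\[
\dn(zq)=\{z\}\cup\dn q\cup\{zq'\mid q'\le q\}.
\]

\begin{proposition}\label{dict}
The vertex $z$ generates $zQ$. Given $a:\U(Q)$ and a type $a_z$, the extensions of these data to $zQ$ correspond to the maps $a_z\to a(Q)$. The correspondence sends an extension to $a_z\simeq a(zQ)\to a(Q)$, and it commutes with restriction to downsets of $Q$.
\end{proposition}
\begin{proof}
Add the cells of $Q$ one at a time. By induction, $a(z\partial q)\to a_z$ is an equivalence. So the condition at $zq$ says that $\Sigma_{y:a_q}a_{zq}$ is contractible over each tuple of $a(z\partial q)$. This proves the first claim. By Prop.~\ref{ua}(ii), such a family $a_{zq}$ amounts to a choice of $y:a_q$ for each such tuple, hence for each point of $a_z$. That is the $q$-component of a map $a_z\to a(Q)$.
\end{proof}

For a diagram $\D$ on $Q$ and an algebra $\Z$, let $\Cone(\Z,\D)$ be the type of extensions to $zQ$ with $\Z$ at $z$. When $Q$ is a vertex, this is $\Hom$.

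\begin{proposition}\label{cone}
If $Q'$ generates $Q$, then $\Cone(\Z,\D)\to\Cone(\Z,\D|_{Q'})$ is an equivalence.
\end{proposition}
\begin{proof}
Apply Prop.~\ref{transfer} to $P=zQ$ and $L=zQ'\cup Q$. The tuples of a small type over $P$, over $L$ and over each $\dn(zq)$ all restrict to $a_z$ by an equivalence. By Prop.~\ref{dict}, an extension of $a$ from $L$ to $P$ is a lift of a map $a_z\to a(Q')$ along the equivalence $a(Q)\to a(Q')$. So it is unique.
\end{proof}

\subsection{Composition and limits}\label{comp}

Let $\Delta^0$ be a vertex and $\Delta^n$ the cone on $\Delta^{n-1}$. Its cells are the nonempty subsets of $\{0,\dots,n\}$, and it is generated by its first vertex. The horn $\Lambda=\{0,1,2,01,02\}$ is a cone with vertex $0$, so it also generates $\Delta^2$.

By Prop.~\ref{cone} and induction on $n$, any $n$ consecutive homomorphisms extend uniquely to a diagram on $\Delta^n$. For $n=2$, the edge $02$ defines the composite $gf$. The triangles with edges $f,g,h$ then correspond to the paths $gf=h$.

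\begin{proposition}\label{pent}
There are paths $\alpha(h,g,f):h(gf)=(hg)f$ that satisfy Mac Lane's pentagon identity.
\end{proposition}
\begin{proof}
Take a tetrahedron on $f,g,h$, with edges $e_{rs}$. Its four triangles give
\[
h(gf)=h\,e_{02}=e_{03}=e_{13}\,f=(hg)f.
\]
This defines $\alpha$. Such tetrahedra form a contractible type, so all of them give equal paths.

Now take the $4$-simplex on four consecutive homomorphisms. Each of the five bracketings of their composite triangulates the polygon with vertices $0,\dots,4$. The three triangles used give a path from the bracketed composite to $e_{04}$. Two adjacent bracketings differ by one tetrahedron. By the description of $\alpha$ for that tetrahedron, naturality of $\alpha$ and the interchange law, the side of the pentagon joining them commutes with their paths to $e_{04}$. Hence the pentagon commutes.
\end{proof}

More generally, $z$ generates $zQ$. So by Prop.~\ref{cone}, a cone $u:\Cone(\Z,\D)$ and a homomorphism $h:\Z'\to\Z$ extend uniquely to a diagram on $z'(zQ)$. Its restriction to $z'Q$ is a cone $uh:\Cone(\Z',\D)$. By uniqueness this operation commutes with restriction in $Q$. At a vertex of $Q$ it is composition.

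The next proposition uses identities, which are constructed independently in Prop.~\ref{ident}.

\begin{proposition}\label{limits}
Let $\D$ be a diagram on $Q$, and suppose that $a(Q):\UU_\ell$ for all $a:\U(Q)$. There are $\E:\Alg_\ell$ and $u:\Cone(\E,\D)$ such that $h\mapsto uh$ is an equivalence $\Hom(\Z,\E)\to\Cone(\Z,\D)$ for every $\Z$.
\end{proposition}
\begin{proof}
Apply Prop.~\ref{repr} with $Q_0$ empty. Let $\D^+$ be the extension and $\E$ its algebra at $l$. By Prop.~\ref{cone}, both restrictions in
\[
\Hom(\Z,\E)\longleftarrow\Cone(\Z,\D^+)\longrightarrow\Cone(\Z,\D)
\]
are equivalences. Let $u^+:\Cone(\E,\D^+)$ lie over $\id_\E$, and let $u$ be its restriction to $Q$. Then $h\mapsto u^+h$ is a section of the left equivalence, and its composite with the right one is $h\mapsto uh$.
\end{proof}

Two vertices give binary products, and a repeated vertex gives $I$-indexed products. Two parallel edges $f,g:\X\to\Y$ give an equalizer $e:\E\to\X$, with
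\[
\Hom(\Z,\E)\simeq\Sigma_{h:\Hom(\Z,\X)}(fh=gh)
\]
and first component $e\circ-$. A single vertex gives, for $\X:\Alg_j$ and $k\ge j$, an algebra $\X^\uparrow:\Alg_k$ with $\Hom(\Z,\X^\uparrow)\simeq\Hom(\Z,\X)$.

\subsection{Identities and fibered homomorphisms}\label{idsec}

For $h:\Z\to\X$ and a fibered algebra $\D$ over $\X$, let $\Lift(h,\D)$ be the fiber of $\Cone(\Z,(\X,\D))\to\Hom(\Z,\X)$ over $h$.

\begin{proposition}\label{ident}
For each $\X:\Alg_j$ there is a homomorphism $e:\X'\to\X$, with $\X':\Alg_j$, such that $e\circ-$ and $-\circ e$ are equivalences and $\FHom(\X,\D)\simeq\Lift(e,\D)$ for every $\D$. Moreover, $\X$ has an identity satisfying both unit laws.
\end{proposition}
\begin{proof}
Apply Prop.~\ref{repr} to the vertex $x$, with $Q_0$ empty. This gives a new vertex $x'$, carrying an algebra $\X'$. Apply it again with $Q_0=\{x,x'\}$, taking for $l$ the edge cell $x'x$. We obtain a homomorphism $e$ inside a diagram on a shape $R$, which is generated by each of $\{x\}$, $\{x'\}$ and $\dn(x'x)$. By Prop.~\ref{cone}, a cone over the edge $e$ is uniquely determined by its component at $x$. This says that $e\circ-$ is an equivalence.

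Let $Q=\{x,d,s\}$ be either shape of Def.~\ref{algdef}, and glue the cone $x'Q$ to $R$ along $\dn(x'x)$. The resulting shape $P$ is generated by $\{x'\}$ and by $\{x\}$. Fix a diagram on $R\cup\{d\}$. We describe its extensions to $P$ in two ways.

First, $\{x\}$ generates $Q$. So by Prop.~\ref{cone} the extensions correspond to the data at $s$ alone.

Second, apply Prop.~\ref{transfer} to $L=P\setminus\{s,x's\}$. The downsets $L$, $\dn s$ and $\dn(x's)$ generate $P$. For a small type, the data at $s$ are a section $\sigma$ of $a(\{x,d\})\to a_x$. By Prop.~\ref{dict}, the data at $x's$ are a lift of a given map $a_{x'}\to a(\{x,d\})$ to the graph of $\sigma$. The map $a_{x'}\to a_x$ is an equivalence, so the pair of $\sigma$ and this lift is unique. Hence the extensions to $P$ also correspond to the data at $x'd$ alone.

If $d>x$, this gives $\FHom(\X,\D)\simeq\Lift(e,\D)$. If $d$ is a vertex, it shows that $-\circ e$ is an equivalence.

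Define $\id$ by $\id\circ e=e$. Then $(h\circ\id)e=he$, so $h\circ\id=h$. Any $h$ into $\X$ has the form $eh'$, so $\id\circ h=(\id\circ e)h'=h$.
\end{proof}

Say that $\D$ and $\pi:\E\to\X$ \emph{correspond} if $\Lift(h,\D)\simeq\Sigma_{t:\Hom(\Z,\E)}(\pi t=h)$ for all $h:\Z\to\X$.

\begin{proposition}\label{total}
Let $\X:\Alg_j$ and $k\ge j$. Every fibered algebra $\D$ on $\UU_k$ over $\X$ corresponds to some $\pi:\E\to\X$ with $\E:\Alg_k$, and conversely. For corresponding $\D$ and $\pi$,
\[
\FHom(\X,\D)\simeq\Sigma_{t:\Hom(\X,\E)}(\pi t=\id).
\]
\end{proposition}
\begin{proof}
Given $\D$, apply Prop.~\ref{limits} to the shape $x<d$, and let $\pi$ be the component of $u$ at $x$.

Given $\pi$, apply Prop.~\ref{repr} to its edge $Q$, with $Q_0$ the target vertex $x$. The data at $l$ form a fibered algebra $\D$. Both $Q$ and $\dn l$ generate $Q^+$. So Prop.~\ref{cone} identifies cones over $\pi$ with cones over $(\X,\D)$, compatibly with their components at $x$. Taking fibers over $h$ shows that $\D$ and $\pi$ correspond.

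Finally, $\FHom(\X,\D)\simeq\Lift(e,\D)\simeq\Sigma_{t:\Hom(\X',\E)}(\pi t=e)$. Precomposition with $e$ identifies the last type with the one in the statement.
\end{proof}

\subsection{Induction is equivalent to initiality}\label{pfa}

Assume $\Init_k(\X)$. Then $\Hom(\X,\X)\simeq\Hom(\X,\X^\uparrow)$ is contractible. By Prop.~\ref{total}, each $\FHom(\X,\D)$ is a fiber of a map between contractible types. Hence all four types in (a) are contractible. It remains to show that each of them implies $\Init_k(\X)$. For $\Rec_k\times\Uniq_k$ this is immediate.

Assume $\Ind_k(\X)$. By Prop.~\ref{total}, every $\pi:\E\to\X$ with $\E:\Alg_k$ has a section. Assume instead $\Rec_k(\X)\times\Rigid(\X)$. Then recursion gives some $t:\X\to\E$ and rigidity gives $\pi t=\id$, so the same conclusion holds.

In either case, let $\Y:\Alg_k$. A section of $\X\times\Y\to\X$ gives a homomorphism $\X\to\Y$. For $f,g:\X\to\Y$, a section $t$ of their equalizer $e$ gives $f=fet=get=g$. So $\Hom(\X,\Y)$ is contractible, and (a) is proved.

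\subsection{Recursion implies existence}\label{pfb}

The following is a variant of Shulman's splitting theorem \cite{Sh16}. For $q:H\to H$, put
\[
\lim q=\Sigma_{a:\N\to H}\Pi_n\,(q\,a_{n+1}=a_n).
\]

\begin{proposition}\label{tower}
Let $\theta:\Pi_x\,q(qx)=qx$, and suppose that $\ap_q(\theta_x)=\theta_{qx}$ for every $x$ of the form $qy$. Then every $(a,\gamma):\lim q$ is equal to the constant tower $(qa_0,\theta_{a_0})$. In particular, two towers with equal $0$-th terms are equal.
\end{proposition}
\begin{proof}
A path from $(b,\beta)$ to $(c,\delta)$ is given by paths $\xi_n:b_n=c_n$ with $\beta_n\cdot\xi_n=\ap_q(\xi_{n+1})\cdot\delta_n$. Taking $\xi_n=\gamma_n$ shows that $(a,\gamma)$ is equal to the tower $(qa_{n+1},\ap_q\gamma_{n+1})_n$.

Call $\zeta:qx=qy$ \emph{good} if $\theta_x\cdot\zeta=\ap_q(\zeta)\cdot\theta_y$. Good paths are closed under concatenation and inverses. Every $\ap_q(\epsilon)$ is good, by naturality of $\theta$. The path $\theta_x:q(qx)=qx$ is good when $\ap_q(\theta_x)=\theta_{qx}$. This holds for each $x=a_n$, because $a_n=qa_{n+1}$. So we obtain good paths $\zeta_n:qa_n=qa_0$ by putting
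\[
\zeta_0=\refl,\qquad\zeta_{n+1}=\theta_{a_{n+1}}^{-1}\cdot\ap_q(\gamma_n)\cdot\zeta_n.
\]
They satisfy
\[
\ap_q(\gamma_{n+1})\cdot\zeta_{n+1}=\theta_{a_{n+2}}\cdot\zeta_{n+2}=\ap_q(\zeta_{n+2})\cdot\theta_{a_0}.
\]
Thus $\xi_n=\zeta_{n+1}$ gives the required path.
\end{proof}

Now let all external types lie in $\UU_j$, and assume $\Rec_j(\X)$. The type $E=\Hom(\X,\X)$ is equivalent to a type in $\UU_j$. Indeed, at the edge cell, $\U$ is interpreted by a type equivalent to a function type in $\UU_j$. The other clauses only form types in $\UU_j$, path types, and products over types in $\UU_j$.

We can therefore form the power $\X^E$ on $\UU_j$. Let $e:\E\to\X$ be the equalizer of the two maps $\X\to\X^E$ with components $(f)_{f:E}$ and $(\id)_{f:E}$. Choose $r:\X\to\E$ by recursion, and put $p=er$. Then
\begin{equation}\label{absorb}
fp=p\qquad\text{for all }f:E.
\end{equation}
In particular there is a path $\iota:pp=p$.

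Fix $\Z$, and let $q=p\circ-$ on $H=\Hom(\Z,\X)$. Writing $\triangleleft$ and $\triangleright$ for whiskering, define $\theta_h=\alpha(p,p,h)\cdot(\iota\triangleright h)$. Naturality of $\alpha$ gives
\begin{align*}
\ap_q(\theta_h)\cdot\alpha(p,p,h)&=(p\triangleleft\alpha(p,p,h))\cdot\alpha(p,pp,h)\cdot((p\triangleleft\iota)\triangleright h),\\
\theta_{ph}\cdot\alpha(p,p,h)&=\alpha(p,p,ph)\cdot\alpha(pp,p,h)\cdot((\iota\triangleright p)\triangleright h).
\end{align*}
By the pentagon, these agree provided that $-\triangleright h$ identifies the two parallel paths $p\triangleleft\iota$ and $\alpha(p,p,p)\cdot(\iota\triangleright p)$ in $E$. If $h=ph'$, then by \eqref{absorb} the map $f\mapsto fh$ is homotopic to a constant. It therefore identifies all parallel paths, and Prop.~\ref{tower} applies to $q$.

Let $\pi_n:\X^\N\to\X$ be the projections. Let $\I:\Alg_j$ be the equalizer of the identity of $\X^\N$ and the endomorphism with components $p\pi_{n+1}$. Then $\Hom(\Z,\I)\simeq\lim q$, and the $0$-th term is given by composition with a fixed $s:\I\to\X$. By Prop.~\ref{tower}, $su=sv$ implies $u=v$. The tower corresponding to $\id_\I$ gives $s=ps_1$ for some $s_1$. By \eqref{absorb}, $fs=s$ for all $f:E$.

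Choose $r':\X\to\I$ by recursion. Then $s(r's)=(sr')s=s$, so $r's=\id$ and $\I$ is a retract of $\X$. For any $u:\I\to\I$ we have $su=(sur')s=s$, so $u=\id$ and $\I$ is rigid. Composition with $s$ turns $\Rec_k(\X)$ into $\Rec_k(\I)$. Part (a) now gives (b).

\subsection{Pushouts imply recursion}\label{pfc}

Assume the hypotheses of (c). All small types below have compact arities. The algebras that we construct lie on $\UU_j$. The letter $\Y$ denotes a target algebra on an arbitrary $\UU_k$ with $k\ge j$, and the constructed algebras never depend on $\Y$ or $k$.

Since $\J$ only produces elements of small types, a small type over $(\Gamma,\Xi)$ is a sort applied to terms, an identity type, or a small product. For a sort $B:(\kappa:K)\to(x:\Xi)\to\U$ and a given $\kappa$, define telescopes $\partial^nB$ and small types $B^n$ over them by
\[
\partial^0B=(x:\Xi),\quad B^0=B\,\kappa\,x,\qquad
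\partial^{n+1}B=(\partial^nB,\ u:B^n,\ v:B^n),\quad B^{n+1}=(u=v).
\]

\paragraph{Part I: the induction hypothesis.}
Let $F$ be a telescope over a telescope $\Xi$, both depending on $\kappa:K$, where $K:\UU_j$. Let $\Gamma[\Xi]$ extend $\Gamma$ by constructors giving a $K$-indexed family of elements of $\Xi$. Let $\Gamma[\Xi,F]$ add a family of elements of $F$ over it, which we call \emph{fillers}.

We say that $F$ \emph{can be adjoined} if the following holds for every $\Gamma[\Xi]$-algebra $\X$. There are a $\Gamma[\Xi,F]$-algebra $\X'$ and a $\Gamma[\Xi]$-homomorphism $\eta:\X\to\X'$ such that every $\Gamma[\Xi]$-homomorphism from $\X$ to a $\Gamma[\Xi,F]$-algebra $\Y$ equals $g\eta$ for some $\Gamma[\Xi,F]$-homomorphism $g$. Here and below, existence is meant in the untruncated sense, and uniqueness of $g$ is not required.

A sequence $\X_0\to\X_1\to\cdots$ is a diagram on the shape $S$ with vertices $n$ and edges $(n,n+1)$. Let $S\star Q$ be the union of the double cones $n((n+1)Q)$. A diagram on it is given by an $\N$-indexed family of diagrams on finite shapes. A \emph{cocone} is a diagram on $S\star\Delta^0$, and we write $\X_\infty$ for its algebra at $\Delta^0$. For a telescope $\Xi$, a cocone induces a cocone of types from the $\Xi(\X_n)$ to $\Xi(\X_\infty)$, because simplices are generated by their first vertex. We say that $\Xi$ \emph{converges} if this is a colimit.

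\begin{definition}
The signature $\Gamma$ is \emph{constructible} if the following hold.
\begin{enumerate}
\item[(C1)] Some algebra has a homomorphism to every $\Y$.
\item[(C2)] For each sort $B$ and each $n$, the type $B^n$ can be adjoined over $\partial^nB$, for any $K$ and any $K$-indexed family of external arguments of $B$.
\item[(C3)] Every sequence has a cocone for which all telescopes converge, and which has this extension property: together with any cocone to any $\Y$, it extends to a diagram on $S\star\Delta^1$.
\end{enumerate}
\end{definition}

The empty signature is constructible. We will show that adding an entry preserves constructibility. First we reduce statements about telescopes to statements about sorts.

\begin{proposition}\label{adjoin}
If (C2) holds, then every telescope can be adjoined.
\end{proposition}
\begin{proof}
Let $b$ be a small type over $\Xi$. We first find an external type $K'$, a substitution instance $b'(\kappa')$ of some $B^n$, and a term $\mathsf{ev}(y,\kappa'):b'(\kappa')$ in the variable $y:b$, such that $\mathsf{ev}$ induces equivalences
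\[
b(L)\simeq\Pi_{\kappa':K'}\,b'(\kappa')(L)
\]
for all downsets $L$. Use induction on $b$. For an applied sort, take $K'=\mathbf 1$. For a small product, add its arity to $K'$. For $t=_bu$, take the type $\mathsf{ev}(t,\kappa')=\mathsf{ev}(u,\kappa')$, and define the new term by $\J$. By $\J\beta$ and path induction, the induced map corresponds under $\rho$ to $\ap$ of the previous equivalence followed by pointwise evaluation. So it is an equivalence.

Write $b'=B^n[\sigma]$. Given a $K$-indexed family $\xi$ of elements of $\Xi$, apply (C2) to the family $\sigma(\xi)$, indexed by $\Sigma_KK'$. Tuples of a telescope extend uniquely from the vertex $0$ to an edge, and from $\Lambda$ to $\Delta^2$. So we can extend $\xi$ over the edge and the triangles supplied by (C2), and identify the families of $\partial^nB$ on them with $\sigma(\xi)$. By the displayed equivalence, fillers for $B^n$ over $\sigma(\xi)$ are the same as fillers for $b$ over $\xi$. Thus $b$ can be adjoined.

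For a telescope, adjoin its types in turn and compose the maps $\eta$. Associativity gives the required factorization.
\end{proof}

\begin{proposition}\label{conv}
Fix a cocone. If $\partial^0B$ and $(\partial^0B,B^0)$ converge for every sort $B$, then every telescope converges.
\end{proposition}
\begin{proof}
Call a small type $b$ over $\Xi$ \emph{locally convergent} if the cocone of types $b(\xi)$ is a colimit for every tuple $\xi$ of $\Xi$ over a tail $n\ge m$ of the cocone. Every point of $\Xi(\X_m)$ extends to such a tuple. So if $\Xi$ converges, Prop.~\ref{seq}(i) shows that $(\Xi,b)$ converges exactly when $b$ is locally convergent.

Hence each $B^0$ is locally convergent. Terms act on tuples, so its substitution instances are too. Local convergence passes to identity types by $\rho$ and Prop.~\ref{seq}(ii), and to small products by compactness. It therefore holds for all small types, and the claim follows by induction on the telescope.
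\end{proof}

\paragraph{Part II: adding a sort.}

\begin{proposition}\label{sort}
If $\Gamma$ is constructible and $B:(\kappa:K_0)\to(x:\Xi)\to\U$ is a sort over it, then $(\Gamma,B)$ is constructible.
\end{proposition}
\begin{proof}
For a downset $L$, write
\[
A(L)=\Sigma_{\kappa}\,\Xi(L),\qquad T(L)=\Sigma_{x:A(L)}B(x)(L),
\]
and write $A_v,T_v$ for their values at a vertex $v$. Let $p$ be a simplex of positive dimension with first vertex $v$. By Prop.~\ref{ua}(i), the $B$-data at $p$ can be given by a type $H$ with a map to
\[
M_p=\Sigma_{x:A(\dn p)}B(x)(\partial p),
\]
and then $T(\dn p)\simeq H$. Since $A(\dn p)\simeq A_v$, the condition at $p$ says that $H\to T_v$ is an equivalence.

Over a cone, all the restrictions $A(zQ)\to A(\dn(zq))\to A_z$ are equivalences. So Prop.~\ref{dict}, applied for each $x:A(zQ)$, shows that the extensions of $B$ from $\{z\}\cup Q$ to $zQ$ are the lifts of $T_z\to A_z\to A(Q)$ to $T(Q)$.

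\medskip\noindent\emph{Proof of (C1).}
Extend the algebra for $\Gamma$ by the empty family. Then $T_z$ is empty, so the required lifts exist.

\medskip\noindent\emph{Proof of (C3).}
Given a sequence, put $C=\colim T_n$. Suppose we have a $\Gamma$-diagram on $S\star Q$, with $B$-data on $S$ and on $Q$. Its extensions to the cone $nQ$ are lifts $\varphi_n:T_n\to T(Q)$. Apply the same description to the cone on $(n+1)Q$. It shows that the data at the remaining cells of $n((n+1)Q)$ are a homotopy between $\varphi_n$ and the restriction of $\varphi_{n+1}$, lying over the given homotopy in $A(Q)$. Thus the $B$-data on $S\star Q$ are the lifts of $C\to A(Q)$ to $T(Q)$, compatibly with restriction in $Q$.

Take the cocone provided by (C3) for $\Gamma$. Define $B$ at its vertex $\infty$ by the fibers of $C\to A_\infty$, and extend $B$ to the cocone by the resulting equivalence $C\simeq T_\infty$. All telescopes converge by Prop.~\ref{conv}.

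Given a cocone to $\Y$, extend the $\Gamma$-part to $S\star\Delta^1$. The two cocones give a lift of $C\to A(\Delta^1)$ to $M_p$, where $p$ is the top cell of $\Delta^1$. Use this map $C\to M_p$ as the $B$-data at $p$. The condition holds because $C\to T_\infty$ is an equivalence. Now $T(\Delta^1)\simeq C$, and this equivalence is the lift that completes the diagram.

\medskip\noindent\emph{Proof of (C2).}
Denote the vertices carrying $\X,\X',\Y$ by $0,1,2$. We must construct the vertex $1$ and the edge $01$. Then, given the edge $02$ and fillers at $2$, we must construct the edge $12$ with its fillers, and the triangle.

If the sort concerned belongs to $\Gamma$, then (C2) for $\Gamma$ supplies everything except the $B$-data. In this case put $K_B=\emptyset$. If the sort is $B$, take the identity edge and the triangle $f\circ\id=f$ as the $\Gamma$-part. Extend the $\Xi$-components of the given family uniquely over them, and put $K_B=K$.

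Let $S^{n-1}$ and $D^n$ be the $n$-fold suspensions of $\emptyset$ and $\mathbf 1$. Evaluate a map out of a suspension at its poles and meridians, and repeat this $n$ times. For fixed $x$, this and $\rho$ identify the remaining entries of a tuple of $\partial^nB$ over $L$ with a map $S^{n-1}\to B(x)(L)$. They identify its fillers with the extensions to $D^n$. The evaluation maps are defined cell by cell, so they commute with restriction. Given a type $H$ over some $A(L)$, and spheres $\sigma_\kappa$ in its fibers for $\kappa:K_B$, let $H^+$ be the pushout that attaches a disc along each $\sigma_\kappa$. It is again a type over $A(L)$.

Put $H_0=\Sigma_{x:A(\dn01)}B_0(x_0)$. The family given at $0$ provides spheres in $H_0$. Define $B$ at $1$ by the fibers of $H_0^+\to A_1$, so that $T_1\simeq H_0^+$. Define $B$ at $01$ by the graph of the inclusion,
\[
H_0\longrightarrow H_0\times_{A_1}T_1\simeq M_{01}.
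\]
The condition holds, and $T(\dn01)\simeq H_0$. The spheres extend the family over the edge $01$, and the attached discs are the fillers at $1$.

Now suppose that the edge $02$ and the fillers at $2$ are given. Put
\[
H=\Sigma_{x:A(\Delta^2)}B(x)(\Lambda).
\]
The restriction $H\to H_0$ is an equivalence. The family on $\Lambda$ provides spheres in $H$ that restrict to those in $H_0$. The fillers at $1$ and $2$ extend the images of these spheres under $H\to M_{12}$ to discs. This gives a map $H^+\to M_{12}$, which we use as the $B$-data at $12$. The composite $H^+\to T_1\simeq H_0^+$ is the map of pushouts induced by $H\simeq H_0$. So it is an equivalence, and the condition at $12$ holds.

Finally, define $B$ at $012$ by the graph of the inclusion,
\[
H\longrightarrow H\times_{M_{12}}H^+\simeq M_{012}.
\]
Then $T(\Delta^2)\simeq H\simeq T_0$, as the condition requires. The spheres in $H$ extend the family over the triangle. On the edge $12$ they restrict to the attaching maps of $H^+$. So the attached discs are fillers on $12$, and by construction they lie over the given fillers at $1$ and $2$.
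\end{proof}

\paragraph{Part III: adding a constructor or a sort equation.}
We replace the new entry $c$ by a sort $G$. External arguments are suppressed from the notation.
\begin{itemize}
\item For a constructor $c:(x:\Xi)\to b$, take $G:(x:\Xi)\to(y:b)\to\U$. Call an algebra of $(\Gamma,G)$ \emph{total} if each $\Sigma_yG(x,y)$ is contractible.
\item For a sort equation $c:(x:\Xi)\to b=_\U b'$, take $G:(x:\Xi)\to(y:b)\to(y':b')\to\U$. Call an algebra \emph{total} if each $G(x,-,-)$ is a one-to-one correspondence.
\end{itemize}
In both cases, totality says that one or two telescopes $F$, each of length two, are contractible at every point of a telescope $\Xi_F$.

A diagram of $(\Gamma,c)$ gives a diagram of $(\Gamma,G)$ with total vertices. At each cell, interpret $G$ by the small type $c\,x=y$, respectively $\mathsf{coe}(c\,x,y)=y'$, where $\mathsf{coe}$ is defined by $\J$.

\begin{proposition}\label{graph}
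On a shape made of simplices, this construction is an equivalence, cell by cell, between the data for $c$ and the data for $G$ with total vertices.
\end{proposition}
\begin{proof}
Fix a simplex $p$ with first vertex $v$, the data for $c$ on $\partial p$, and $x:\Xi(\dn p)$.

For a constructor, let $Z$ be the telescope $(y:b,\ g:G(x,y))$. Then $Z(\partial p)$ is contractible, with center $(c\,x,\refl)$. If $p$ is a vertex, totality says that $Z(\dn p)$ is contractible. Otherwise $b(\dn p)\simeq b_v$, so the condition on $G_p$ says that $Z(\dn p)\to Z_v$ is an equivalence. Again this means that $Z(\dn p)$ is contractible. Thus $G_p$ is a family over $b_p((c\,x)_{\partial p})$ with contractible total space. By Prop.~\ref{ua}(ii) it amounts to a point of that type. For the family induced by $c_p$, the point is $c_p(x)$, as witnessed by $\refl_p$.

For a sort equation, let $Z=(y:b,\ y':b',\ g:G(x,y,y'))$, and allow $b'_p:\U_p$ to vary. The pairs $(b'_p,c_p(x))$ form a contractible type. By $\rho$, path induction and $\J\beta$, the map $\mathsf{coe}$ is an equivalence on tuples over every downset of $\partial p$. Hence $Z$ projects by equivalences to $b$ and to $b'$ over $\partial p$, and also over $v$ if $p\ne v$.

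If $p\neq v$, we have $b(\dn p)\simeq b_v$. By two-out-of-three, the conditions on $b'_p$ and $G_p$ together say that $Z(\dn p)$ projects by equivalences to $b(\dn p)$ and $b'(\dn p)$. If $p=v$, totality says the same. So $G_p$ is a fiberwise one-to-one correspondence between $b_p$ and $b'_p$. By Prop.~\ref{ua}(iii), the pairs $(b'_p,G_p)$ also form a contractible type. Our map between these two types preserves $b'_p$, so it is an equivalence for each fixed $b'_p$.
\end{proof}

\begin{proposition}\label{reflect}
Suppose that $(\Gamma,G)$ is constructible. Every algebra $\X$ has a homomorphism $\eta:\X\to\X^\sharp$ to a total algebra, through which every homomorphism from $\X$ to a total $\Y$ factors.
\end{proposition}
\begin{proof}
We define a sequence by recursion, starting from $\X_0=\X$. To obtain $\X_{n+1}$ from $\X_n$, perform two steps for each of the telescopes $F$, using Prop.~\ref{adjoin}.

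First adjoin $F$ over the family of \emph{all} points of $\Xi_F$ in the current algebra. Next, write $F=(y,g)$, and adjoin the telescope
\[
(\epsilon:y=y',\ \ \epsilon':\epsilon_*(g)=g')
\]
over the family of all points of $(\Xi_F,F,F)$. At a vertex, this telescope is equivalent to the path type of $F$. The index types of both families, including the external arguments, lie in $\UU_j$. After each step, forget the families and fillers.

For each $\xi:\Xi_F(\X_n)$ with image $\xi'$, the transition map $F(\X_n)(\xi)\to F(\X_{n+1})(\xi')$ has an inhabited target, by the first step. It is weakly constant, because by the second step one of its factors is.

Let $\X^\sharp=\X_\infty$ be given by (C3), and let $\eta$ be the edge from $\X_0$. Contractibility is a mere proposition and $\Xi_F$ converges. So it suffices to check totality at the points that come from some $\X_m$. Since $(\Xi_F,F)$ also converges, Prop.~\ref{seq}(i) presents $F$ at such a point as a colimit of weakly constant maps. This colimit is inhabited, so it is contractible by Prop.~\ref{seq}(iii).

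Let $f:\X\to\Y$ with $\Y$ total. At each step, the family in question extends along the homomorphism to $\Y$, and it has fillers in $\Y$ by totality. So the homomorphism factors through that step. By recursion on $n$ we obtain a cocone to $\Y$ that begins with $f$. The extension property in (C3) gives a triangle that factors $f$ through $\eta$.
\end{proof}

\begin{proposition}
If $\Gamma$ is constructible and $c$ is a constructor or a sort equation, then $(\Gamma,c)$ is constructible.
\end{proposition}
\begin{proof}
By Prop.~\ref{sort}, $(\Gamma,G)$ is constructible. By Prop.~\ref{graph}, it suffices to verify the three properties for its total algebras. Only the sorts of $\Gamma$ need to be considered, and their data are not changed by the passage between $c$ and $G$.

For (C1), apply Prop.~\ref{reflect} to the algebra given by (C1) for $(\Gamma,G)$.

For (C2), first adjoin the fillers in $(\Gamma,G)$, obtaining $\X\to\X'$. Then compose with $\X'\to\X'^\sharp$. The family and its fillers are tuples of telescopes. So they extend uniquely along this last edge, and from the horn $\Lambda$ to each factorization triangle of Prop.~\ref{reflect}. Those factorizations therefore hold for algebras with fillers. Associativity combines them with the factorizations through $\X'$.

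For (C3), take the cocone in $(\Gamma,G)$ of a sequence of total algebras. As in Prop.~\ref{reflect}, it suffices to check totality of its vertex at points from a finite stage. There $F$ is a sequential colimit of contractible types, so it is contractible. The extension property is inherited, and Prop.~\ref{conv} gives the convergence of all telescopes over $(\Gamma,c)$.
\end{proof}

By induction on its length, every signature satisfying the hypotheses of (c) is constructible. Property (C1) gives one algebra $\X:\Alg_j$ with $\Rec_k(\X)$ for all $k\ge j$. By (b), it has a retract $\I$ with $\Ind_k(\I)$ and $\Init_k(\I)$ for all $k\ge j$. This proves (c) and completes the proof of Theorem~\ref{main}.\qed

\end{document}
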